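\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\GG}{\mathsf{g}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Sx}{\mathsf{S}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\Id}{\mathsf{Id}_n}
\newcommand{\Ent}{\mathsf{H}(\mu\|P_T\delta_x)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{Intrinsic dimensional logarithmic Sobolev inequalities under Ricci curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

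\begin{abstract}
Eskenazis and Shenfeld proved local logarithmic Sobolev inequalities on manifolds of constant sectional curvature which involve the whole Fisher information matrix. We prove them, in a stronger determinant form, on every complete weighted manifold whose Bakry--\'Emery Ricci curvature is bounded below. This hypothesis cannot be weakened, and equality holds exactly for Gaussians on a flat factor of the universal cover. We also replace the traces in the inequalities of Bakry, Bolley and Gentil by determinants. Versions written with pointwise Hessians hold when the sectional curvature is bounded below and the Ricci tensor is parallel, but fail on a positively curved surface. The main tool is a randomly reflected frame.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much curvature information is needed for a logarithmic Sobolev inequality to detect intrinsic dimension. The Euclidean case shows what is at stake. Let $P_t=e^{t\Delta/2}$ be the heat semigroup on $\R^n$, fix $T>0$ and a point $x$, and let $f>0$ satisfy $P_Tf(x)=1$. The measure $\diff\mu=f\diff P_T\delta_x$ has relative entropy $\Ent=P_T(f\log f)(x)$, and
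\begin{align}
\Ent&\le \frac T2\Delta P_Tf(x)+\frac12\log\det\big(\Id-TP_T(f\nabla^2\log f)(x)\big),\label{eq:flat}\\
\Ent&\ge \frac T2\Delta P_Tf(x)-\frac12\log\det\big(\Id+T\nabla^2\log P_Tf(x)\big).\label{eq:flatrev}
\end{align}
The first bound is due to Dembo \cite{Dem} and the second to Eskenazis and Shenfeld \cite{ES}. If $f$ depends on $k$ coordinates, both reduce to their $k$-dimensional versions, which is why they are called \emph{intrinsic dimensional}. The estimate $\log\det C\le n\log\frac{\tr C}n$ destroys this property and gives the inequalities of Bakry and Ledoux \cite{BL}. These hold whenever $\Ric\succeq0$, and Bakry, Bolley and Gentil \cite{BBG} extended them to all Ricci lower bounds.

The matrix inequalities were known in far less generality. Building on \cite{Leh,ELS}, Eskenazis and Shenfeld \cite[Theorem 4]{ES} found analogues of \eqref{eq:flat} and \eqref{eq:flatrev} for \emph{constant} sectional curvature. They argued that sectional curvature information should be indispensable, since \eqref{eq:flatrev} contains Hamilton's inequality $-\nabla^2\log P_Tf\preceq \GG/T$ \cite{Ham}. In the same spirit, Aishwarya, Rotem and Shenfeld \cite{ARS} proved an intrinsic dimensional Wasserstein contraction which characterizes nonnegative sectional curvature.

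We show that a Ricci lower bound suffices, provided that the matrices are computed in a suitable frame. Further hypotheses are needed only to express them through pointwise Hessians.

\subsection{Ricci curvature: random reflections}
Let $(\MM,\GG)$ be a complete connected $n$-dimensional manifold, $V\in C^\infty(\MM)$, $L=\Delta-\nabla_{\nabla V}$ and $P_t=e^{tL/2}$. We identify symmetric $2$-tensors with endomorphisms, and assume that for some $\rho\in\R$,
\begin{equation}\label{eq:CD}
\Sx\eqdef\Ric+\nabla^2V-\rho\GG\succeq0.
\end{equation}
Let $X_t$ be the diffusion with generator $L/2$ started at $x$, and identify $T_x\MM$ with $\R^n$. For $s>0$ let $\Pi_s$ be the orthogonal projection onto the sum of the eigenspaces of $\Sx$ with eigenvalue greater than $s$. Take an independent Poisson process on $(0,\infty)^2$ with intensity $\frac14\diff t\diff s$. The \emph{reflected frame} $U_t:\R^n\to T_{X_t}\MM$ moves by parallel transport along $X$, except that at each Poisson point $(t,s)$ it jumps to
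\begin{equation}\label{eq:jump}
U_t=\big(\Id-2\Pi_s(X_t)\big)U_{t-}.
\end{equation}
It is an isometry and does not depend on $f$. If $\Sx=0$, it is the usual stochastic parallel transport.

Call a smooth $f>0$ \emph{admissible} if $P_Tf(x)=1$, $P_T(|\nabla f|^2/f)(x)<\infty$, and $P_{T'}f(x)<\infty$ for some $T'>T$. The last condition ensures that $P_Tf$ is smooth. Define
\begin{equation}\label{eq:data}
\begin{gathered}
\III_0\eqdef\big(\nabla\log P_Tf(x)\big)^{\otimes2},\qquad
\III_T\eqdef\E\Big[f(X_T)\big(U_T^{-1}\nabla\log f(X_T)\big)^{\otimes2}\Big],\\
u(t)\eqdef\E\big[U_t^{-1}\,\nabla^2P_{T-t}f(X_t)\,U_t\big],\qquad a(t)\eqdef u(t)-\tfrac\rho2\Id.
\end{gathered}
\end{equation}
Thus $\III_T$ is the Fisher information matrix of $\mu$, while $u$ is linear in $f$. Let $\Psi_{ij}$, $i,j\in\{1,2\}$, be the $n\times n$ blocks of $\Psi(T)$, where
\begin{equation}\label{eq:linear}
\Psi'=\begin{pmatrix}a&\Id\\-u^2&-a\end{pmatrix}\Psi,\qquad\Psi(0)=\mathsf{Id}_{2n}.
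\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:CD} and let $f$ be admissible. Then $u\in L^2(0,T)$, the two determinants below are positive, and
\begin{align}
\Ent&\le\frac12\int_0^T\tr a(t)\diff t+\frac12\log\det\big(\Psi_{22}+\III_T\Psi_{12}\big),\label{eq:main}\\
\Ent&\ge\frac12\int_0^T\tr a(t)\diff t-\frac12\log\det\big(\Psi_{11}-\Psi_{12}\III_0\big).\label{eq:mainrev}
\end{align}
Equality holds in either bound if and only if the universal cover is a Riemannian product $\R^k\times\MM'$, with $0\le k\le n$, on which $V(y,z)=\frac\rho2|y|^2+\langle b,y\rangle+V_1(z)$ for some $b$ and $V_1$, and $\log f$ is a polynomial of degree at most two in $y$ alone.
\end{theorem}

On $\R^n$ with $V=0$ and $\rho=0$, the coefficient matrix in \eqref{eq:linear} is constant with square zero, and we recover \eqref{eq:flat} and \eqref{eq:flatrev}. In constant curvature $\kappa$, with $V=0$ and $\rho=(n-1)\kappa$, there are no reflections, and Wang's commutation formula \cite{Wan} gives
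\begin{equation}\label{eq:uexplicit}
u(t)=\frac cn\Id+e^{n\kappa t}\Big(\nabla^2P_Tf(x)-\frac cn\Id\Big),\qquad c\eqdef\Delta P_Tf(x).
\end{equation}
In this special case Theorem \ref{thm:main} evaluates the implicit bounds of \cite[Theorem 30]{ES}, and it is strictly stronger than \cite[Theorem 4]{ES} whenever $\nabla^2P_Tf(x)\neq0$. The main gain is that constant curvature is replaced by \eqref{eq:CD}, which cannot be weakened. We verify these comparisons, and the intrinsic dimensional property, in Section \ref{sec:compare}.

\subsection{Closed formulas: a trace identity}
When $V=0$ there are also bounds which need neither \eqref{eq:linear} nor the Hessians $\nabla^2P_{T-t}f$. Let $B_t=\int_0^tU_{r-}^{-1}\circ\diff X_r$ be the antidevelopment of $X$ in the reflected frame. It is a standard Brownian motion in $\R^n$. Write $\mathsf s_\lambda$ for the solution of $\mathsf s''=\lambda\mathsf s$ with $\mathsf s(0)=0$ and $\mathsf s'(0)=1$.

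\begin{theorem}\label{thm:closed}
Let $V=0$ and $\Ric\succeq\rho\GG$, and let $f$ be admissible and constant outside a compact set. Put $c=\Delta P_Tf(x)$, $\lambda=\frac{\rho^2}4-\frac{\rho c}n$, $\alpha=\mathsf s_\lambda$ and $\beta_\pm=\alpha'\pm\frac\rho2\alpha$. Then $\alpha>0$ on $(0,T]$, and the matrices
\begin{align*}
\mathsf G_+&\eqdef\frac1{\alpha(T)}\E\bigg[f(X_T)\Big(\alpha(T)U_T^{-1}\nabla\log f(X_T)-\int_0^T\beta_+(t)\diff B_t\Big)^{\otimes2}\bigg],\\
\mathsf G_-&\eqdef\frac1{\alpha(T)}\E\bigg[f(X_T)\Big(\alpha(T)\nabla\log P_Tf(x)-\int_0^T\beta_-(T-t)\diff B_t\Big)^{\otimes2}\bigg]
\end{align*}
are positive definite and satisfy
\begin{equation}\label{eq:closed}
-\frac12\log\det\mathsf G_-\le\Ent-\frac{cT}2+\frac{n\rho T}4\le\frac12\log\det\mathsf G_+.
\end{equation}
Moreover,
\begin{equation}\label{eq:traces}
\tr\mathsf G_+=n\beta_+(T)-\alpha(T)P_T(f\Delta\log f)(x),\qquad
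\tr\mathsf G_-=n\beta_-(T)+\alpha(T)\Delta\log P_Tf(x).
\end{equation}
\end{theorem}

By \eqref{eq:traces}, the arithmetic--geometric mean inequality turns \eqref{eq:closed} into exactly the bounds of \cite[Theorem 2.2]{BBG}, or of \cite{BL} if $\rho=0$. Each improvement is strict unless the corresponding matrix is scalar. For $\rho=0$, the upper bound says that Dembo's inequality holds on every complete manifold of nonnegative Ricci curvature, in the form
\[
\Ent\le\frac T2\Delta P_Tf(x)+\frac12\log\det\bigg(T\,\E\Big[f(X_T)\Big(U_T^{-1}\nabla\log f(X_T)-\frac{B_T}T\Big)^{\otimes2}\Big]\bigg).
\]
On $\R^n$, the expectation is the Fisher information matrix of $\mu$ relative to Lebesgue measure.

\subsection{Sectional curvature: positive maps}
It remains to ask when one may use the pointwise formula \eqref{eq:uexplicit}. Let $V=0$ and $\rho=(n-1)\kappa$, and choose the sign of the curvature tensor so that $\mathsf R_{ijij}$ is a sectional curvature. For symmetric $2$-tensors $h$, set
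\begin{equation}\label{eq:K}
(\mathcal Rh)_{ij}\eqdef\sum_{k,l}\mathsf R_{ikjl}h_{kl}-\kappa\big((\tr h)\delta_{ij}-h_{ij}\big),\qquad
\mathcal Kh\eqdef\frac{\Sx h+h\Sx}2-\mathcal Rh.
\end{equation}
Let $\mathsf P_t$ be the semigroup on such tensors with generator $\frac12\Delta-\mathcal K$. In constant curvature $\kappa$ we have $\mathcal K=0$. For $\kappa=0$, $\mathsf P_t$ is the heat semigroup of the Lichnerowicz Laplacian.

\begin{theorem}\label{thm:sec}
Suppose that $V=0$, $\sec\ge\kappa$ and $\nabla\Ric=0$. Let $f$ be admissible and constant outside a compact set. Then \eqref{eq:main} and \eqref{eq:mainrev} also hold with $\rho=(n-1)\kappa$, with $u$ given by \eqref{eq:uexplicit}, and with $\III_T=\mathsf P_T\big((\nabla f)^{\otimes2}/f\big)(x)$. In particular, if $\kappa=0$, then \eqref{eq:flat} and \eqref{eq:flatrev} hold as written, with $\mathsf P_T$ acting on tensors.
\end{theorem}

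\begin{corollary}\label{cor:ham}
In the setting of Theorem \ref{thm:sec}, let $\kappa\le0$ and $\ell=\frac{n^2\kappa^2}4-\kappa\Delta P_Tf(x)$. Then $\ell>-\pi^2/T^2$ and
\[
-\nabla^2\log P_Tf(x)\preceq\Big(\frac{\mathsf s_\ell'(T)}{\mathsf s_\ell(T)}-\frac{n\kappa}2\Big)\GG.
\]
\end{corollary}

For constant curvature and $\ell<0$, this is \cite[Theorem 5]{ES}. The range $\ell>0$ was left open there; for $\ell=0$ see Remark \ref{rem:border}.

The hypotheses of Theorem \ref{thm:sec} with $\kappa=0$ are those of Hamilton \cite{Ham}. On closed manifolds, Qin and Zhang \cite{QZ} removed the dependence on $\nabla\Ric$ from the version of Hamilton's estimate which has error terms. Without error terms, the assumption cannot be omitted for complete manifolds.

\begin{proposition}\label{prop:counter}
There is a complete surface of bounded positive curvature on which \eqref{eq:flatrev} fails, and on which no constant $C$ satisfies $-\nabla^2\log P_Tf\preceq\frac CT\GG$ for all $T>0$ and all smooth $f>0$ that are constant outside a compact set.
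\end{proposition}

\section{Preliminaries}

We refer to \cite{Hsu} for stochastic calculus on manifolds. Under \eqref{eq:CD} the diffusion does not explode, and $\|\nabla P_th\|_\infty\le e^{-\rho t/2}\|\nabla h\|_\infty$ for $h\in C_0^\infty(\MM)$; see \cite{BGL}. With $L$ acting covariantly on vector fields, Bochner's formula reads
\begin{equation}\label{eq:bochner}
L\nabla h=\nabla Lh+(\Sx+\rho)\nabla h.
\end{equation}

\subsection{The reflected frame}
Let $\Phi_t$ be the horizontal lift of $X_t$ with $\Phi_0=\Id$, driven by a Brownian motion $\tilde B$ in $\R^n$. Let $\mathcal N$ be the independent Poisson process, and let $\{\mathscr F_t\}$ be the joint filtration. The set $X([0,T])$ is compact, so only finitely many reflections \eqref{eq:jump} before time $T$ are nontrivial. Hence $U_t=\Phi_tO_t$ for a piecewise constant adapted process of orthogonal matrices $O_t$. By L\'evy's theorem, $B_t=\int_0^tO_{r-}^{-1}\diff\tilde B_r$ is a Brownian motion.

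Let $Z_t$ be a smooth time-dependent vector field. At a Poisson point $(t,s)$, the process $U_t^{-1}Z_t(X_t)$ jumps by $-2U_{t-}^{-1}\Pi_sZ_t$. Since $\int_0^\infty\Pi_s\diff s=\Sx$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
\diff\big(U_t^{-1}Z_t(X_t)\big)={}&U_t^{-1}\nabla_{U_t\diff B_t}Z_t+U_t^{-1}\Big(\partial_t+\frac L2-\frac\Sx2\Big)Z_t\diff t\\
&-2\int_0^\infty U_{t-}^{-1}\Pi_sZ_t\,\tilde{\mathcal N}(\diff t,\diff s),
\end{split}
\end{equation}
where $\tilde{\mathcal N}=\mathcal N-\frac14\diff t\diff s$. The term $-\Sx/2$ cancels the excess curvature in \eqref{eq:bochner}. Damped parallel transport achieves the same cancellation, and its realization as an average over redundant noise is a familiar idea \cite{ELL}. What matters here is that the maps being averaged are isometries.

\subsection{The F\"ollmer process}
Fix an admissible $f$. Put $g_t=P_{T-t}f$ and $F_t=\log g_t$, and set
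\[
\xi_t\eqdef U_t^{-1}\nabla F_t(X_t),\qquad\QQ_t\eqdef U_t^{-1}\nabla^2F_t(X_t)U_t.
\]
Under $\diff\PP_f\eqdef f(X_T)\diff\PP$, the process $X$ is the F\"ollmer process of $\mu$. The density process $g_t(X_t)$ is continuous, with stochastic logarithm $\int\langle\xi,\diff B\rangle$. By Girsanov's theorem, $W_t=B_t-\int_0^t\xi_r\diff r$ is a $\PP_f$-Brownian motion, and the compensator of $\mathcal N$ is unchanged.

\begin{lemma}\label{lem:mart}
Under $\PP_f$, the process $e^{-\rho t/2}\xi_t$ is a square-integrable martingale on $[0,T]$, and
\begin{equation}\label{eq:sde}
\diff\xi_t=\QQ_t\diff W_t+\frac\rho2\xi_t\diff t-2\int_0^\infty U_{t-}^{-1}\Pi_s\nabla F_t\,\tilde{\mathcal N}(\diff t,\diff s).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi_j\in C_0^\infty(\MM)$ with $0\le\chi_j\uparrow1$, equal to $1$ on balls exhausting $\MM$, and with $\|\nabla\chi_j\|_\infty\to0$. Let $f_j=\chi_jf$. Since $P_{T'}f(x)<\infty$, the increasing limit $P_sf$ of $P_sf_j$ is locally integrable on $[0,T')\times\MM$. By parabolic regularity it is smooth there, and all derivatives converge locally uniformly.

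By \eqref{eq:bochner} and \eqref{eq:ito}, $e^{-\rho t/2}U_t^{-1}\nabla P_{T-t}f_j(X_t)$ is a bounded local martingale under $\PP$. The Cauchy--Schwarz inequality gives $P_T|\nabla f|(x)<\infty$, so $\nabla f_j\to\nabla f$ in $L^1(P_T\delta_x)$. Therefore
\[
e^{-\rho t/2}U_t^{-1}\nabla g_t(X_t)=\E\big[e^{-\rho T/2}U_T^{-1}\nabla f(X_T)\,\big|\,\mathscr F_t\big].
\]
Dividing by $g_t(X_t)$ yields $e^{-\rho t/2}\xi_t=\E_f[e^{-\rho T/2}\xi_T|\mathscr F_t]$, and $\E_f|\xi_T|^2<\infty$ by admissibility.

Finally, $\partial_tF_t+\frac12LF_t=-\frac12|\nabla F_t|^2$. By \eqref{eq:bochner},
\[
\Big(\partial_t+\frac L2-\frac\Sx2\Big)\nabla F_t=\frac\rho2\nabla F_t-\nabla^2F_t\nabla F_t,
\]
so \eqref{eq:sde} is \eqref{eq:ito} for $Z_t=\nabla F_t$.
\end{proof}

Set $v(t)\eqdef\E_f[\xi_t^{\otimes2}]$, so that $v(0)=\III_0$ and $v(T)=\III_T$. Taking expectations in the identity $\log f(X_T)=\int_0^T\langle\xi,\diff W\rangle+\frac12\int_0^T|\xi|^2\diff t$ gives Lehec's formula \cite{Leh},
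\begin{equation}\label{eq:lehec}
\Ent=\frac12\int_0^T\tr v(t)\diff t.
\end{equation}

\section{Intrinsic dimensional inequalities under a Ricci lower bound}

\subsection{The matrix differential inequality}
We first extend \cite[Proposition 29]{ES} from space forms to all manifolds satisfying \eqref{eq:CD}. Let
\[
m(t)\eqdef-\E_f[\QQ_t],\qquad\Gamma_t\eqdef\int_0^\infty\big(U_t^{-1}\Pi_s\nabla F_t(X_t)\big)^{\otimes2}\diff s.
\]
Note that $\Gamma_t\succeq0$ and $\tr\Gamma_t=\langle\Sx\nabla F_t,\nabla F_t\rangle(X_t)$.

\begin{proposition}\label{prop:master}
The function $v$ is absolutely continuous, $m\in L^2(0,T)$, and almost everywhere we have $u=v-m$ and
\begin{equation}\label{eq:master}
D\eqdef v'-(v-u)^2-\rho v=\E_f\big[(\QQ_t+m)^2\big]+\E_f[\Gamma_t]\succeq0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mart}, the martingale part of $\xi$ is square-integrable, with predictable bracket $\int(\QQ_t^2+\Gamma_t)\diff t$. Hence $\E_f\int_0^T|\QQ_t|^2\diff t<\infty$ and $v'=\rho v+\E_f[\QQ_t^2+\Gamma_t]$. Next, $\nabla^2g_t=g_t(\nabla^2F_t+(\nabla F_t)^{\otimes2})$, and $g_t(X_t)$ is the density of $\PP_f$ on $\mathscr F_t$. Thus $u=v-m$. It remains to use $\E_f[\QQ_t^2]-m^2=\E_f[(\QQ_t+m)^2]$.
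\end{proof}

The next lemma combines the classical comparison principle for Riccati equations with their linearization.

\begin{lemma}\label{lem:ode}
Let $u\in L^2(0,T)$ and an absolutely continuous $v$ take values in the symmetric matrices, and suppose that $D=v'-(v-u)^2-\rho v\succeq0$. Then the equation
\begin{equation}\label{eq:riccati}
w'=(w-u)^2+\rho w=w^2-aw-wa+u^2
\end{equation}
has solutions $w_\pm$ on all of $[0,T]$ with $w_-(0)=v(0)$ and $w_+(T)=v(T)$. They satisfy
\begin{equation}\label{eq:sandwich}
e^{\rho t}v(0)\preceq w_-(t)\preceq v(t)\preceq w_+(t)\preceq e^{-\rho(T-t)}v(T)
\end{equation}
and
\[
e^{\int_0^T\tr(w_+-a)}=\det\big(\Psi_{22}+v(T)\Psi_{12}\big),\qquad
e^{-\int_0^T\tr(w_--a)}=\det\big(\Psi_{11}-\Psi_{12}v(0)\big).
\]
For either sign, $\int_0^T\tr v=\int_0^T\tr w_\pm$ if and only if $D=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $w$ be one of the two maximal solutions. The difference $\delta=v-w$ solves $\delta'=q\delta+\delta q+D$, where $q=\frac{v+w}2-a$. If $R$ is an invertible solution of $R'=-qR$, then
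\begin{equation}\label{eq:compare}
(R^\top\delta R)'=R^\top DR\succeq0.
\end{equation}
This gives the two inner inequalities of \eqref{eq:sandwich} on the interval of existence. The outer ones follow from $(e^{-\rho t}w)'\succeq0$. Thus $w$ stays bounded and exists on $[0,T]$. Since $\delta$ is semidefinite of constant sign, $\int_0^T\tr\delta=0$ is equivalent to $\delta\equiv0$, and so to $D=0$.

Now let $\mathsf X'=(a-w)\mathsf X$ and $\mathsf Y=-w\mathsf X$. By \eqref{eq:riccati}, $\mathsf X'=a\mathsf X+\mathsf Y$ and $\mathsf Y'=-u^2\mathsf X-a\mathsf Y$, which is the system \eqref{eq:linear}. Liouville's formula gives $\det\mathsf X(T)=e^{\int_0^T\tr(a-w)}\det\mathsf X(0)$. For $w_-$, take $\mathsf X(0)=\Id$, so that $\mathsf X(T)=\Psi_{11}-\Psi_{12}v(0)$. For $w_+$, take $\mathsf X(T)=\Id$. The system is Hamiltonian, so $\Psi(T)$ is symplectic and the first block row of its inverse is $(\Psi_{22}^\top,-\Psi_{12}^\top)$. Hence $\mathsf X(0)=(\Psi_{22}+v(T)\Psi_{12})^\top$.
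\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities follow from \eqref{eq:lehec}, Proposition \ref{prop:master} and Lemma \ref{lem:ode}. Either is an equality exactly when $D=0$. Passing to the universal cover changes none of the matrices, so we may assume that $\MM$ is simply connected.

Suppose that $\MM$, $V$ and $f$ have the stated form. Then each $F_t$ is a polynomial of degree at most two in $y$, and $\Sx$ vanishes on the $\R^k$ directions. Thus $\QQ_t$ is deterministic and $\Gamma_t=0$, so $D=0$.

Conversely, suppose that $D=0$, so that both expectations in \eqref{eq:master} vanish. Since $X_t$ has a positive density for $t>0$, the second gives $\Sx\nabla F_t=0$ on $[0,T]\times\MM$. By the first, the right-continuous semimartingale $\QQ_t$ is deterministic, and so it has finite variation. The quadratic variation $\int|\nabla^3F_t|^2(X_t)\diff t$ of its continuous martingale part therefore vanishes. Hence $\nabla^3F_t=0$ on $[0,T]\times\MM$.

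Write $F=\log f$ and $\QQ=\nabla^2F$. By de Rham's theorem, the eigenspaces of the parallel tensor $\QQ$ split $\MM$ as a product, and $F$ is a sum of functions of the factors. A complete manifold carrying a function whose Hessian is a nonzero constant multiple of the metric is Euclidean \cite{Tas}. On the factor $\ker\QQ$, the gradient of the summand is parallel, so it vanishes or splits off a line. Thus $\MM=\R^k\times\MM'$, the function $F$ is a polynomial of degree at most two in $y\in\R^k$, and $\R^k$ is spanned at each point by $\nabla F$ and the range of $\QQ$.

Let $\tilde V=V-\frac\rho2|y|^2$, so that $\nabla^2\tilde V\,e=\Sx e$ for $e\in\R^k$. At time $T$ we have
\[
\langle\nabla\tilde V,\nabla F\rangle=2\partial_tF_t+\Delta F+|\nabla F|^2-\rho\langle y,\nabla F\rangle,
\]
and the right-hand side has parallel Hessian. Since $\Sx\nabla F=0$, the left-hand side has gradient $\QQ\nabla\tilde V$ and Hessian $\QQ\Sx$. So $\QQ\Sx$ is parallel. Differentiating $\QQ\Sx\nabla F=0$ gives $\QQ\Sx\QQ=0$, and hence $\Sx\QQ=0$. Consequently $\nabla^2\tilde V\,e=0$ for all $e\in\R^k$, that is, $\tilde V=\langle b,y\rangle+V_1(z)$.
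\end{proof}

\subsection{Comparison with earlier inequalities}\label{sec:compare}
The two bounds of Theorem \ref{thm:main} equal $\frac12\int_0^T\tr w_\pm$, which makes them easy to compare with others.

\smallskip\noindent{\bf Space forms.} The integrands in \cite[Theorem 4]{ES} are $\tr\tilde w_\pm$, where $\tilde w_\pm$ solve \eqref{eq:riccati} with the term $u^2$ deleted and have the same endpoint conditions as $w_\pm$. The argument of \eqref{eq:compare}, with $u^2$ in place of $D$, gives $\tilde w_-\preceq w_-$ and $w_+\preceq\tilde w_+$. The integrals of the traces agree only if $u\equiv0$, which by \eqref{eq:uexplicit} means $\nabla^2P_Tf(x)=0$.

\smallskip\noindent{\bf Necessity of the hypothesis.} By \eqref{eq:sandwich}, Theorem \ref{thm:main} refines the classical bounds
\[
\frac{e^{\rho T}-1}{2\rho}\tr\III_0\le\Ent\le\frac{1-e^{-\rho T}}{2\rho}\tr\III_T.
\]
Each of these, required for all $f$, $x$ and $T$, is equivalent to \eqref{eq:CD} \cite[Theorem 5.5.2]{BGL}. So no refinement of them can hold under a weaker assumption.

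\smallskip\noindent{\bf Intrinsic dimension.} Let $\MM=\MM_1\times\MM_2$ be a product of weighted manifolds, and let $f$ depend on the first factor only. Then $U_t$ is block diagonal, and its first block is the reflected frame of $\MM_1$. The matrices $\III_0$, $\III_T$ and $u$ vanish outside that block, and hence so do $w_\pm$. Both bounds therefore coincide with those for $\MM_1$.

\subsection{Closed formulas}
Under a Ricci bound we have no pointwise formula for $u(t)$, but we do know its trace. The next proof shows that this is enough to control a determinant. The Wiener integrals in it are weights of Bismut type \cite{Bis}.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Here $\xi$ is bounded and $\tr u(t)=P_t\Delta P_{T-t}f(x)=c$. Thus $\eta\eqdef\tr v-c$ is an absolutely continuous version of $\tr m$, with
\[
\eta(0)=-\Delta\log P_Tf(x),\qquad\eta(T)=-P_T(f\Delta\log f)(x),\qquad\int_0^T\eta=2\Ent-cT.
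\]
Let $\sigma$ be any solution of $\sigma''=\lambda\sigma$, and put
\[
\tau=\sigma'+\frac\rho2\sigma,\qquad Y_t=\sigma(t)\xi_t-\int_0^t\tau\diff B,\qquad N=\tau\Id+\sigma m.
\]
We use the version $n\tau+\sigma\eta$ of $\tr N$. By \eqref{eq:sde}, the drift of $Y$ under $\PP_f$ vanishes. So $Y$ is a square-integrable martingale with bracket $\int((\sigma\QQ-\tau\Id)^2+\sigma^2\Gamma)\diff t$. By \eqref{eq:master}, for $s<t$,
\begin{equation}\label{eq:G}
G(s,t)\eqdef\E_f\big[(Y_t-Y_s)^{\otimes2}\big]=\int_s^t(N^2+\sigma^2D).
\end{equation}
The choice of $\lambda$ gives $(\sigma\tau)'=\tau^2-\frac{\rho c}n\sigma^2$, while $(\sigma^2)'=2\sigma\tau-\rho\sigma^2$. Hence
\[
\tr(N^2+\sigma^2D)=n\tau^2+2\sigma\tau\eta+\sigma^2(\eta'-\rho\eta-\rho c)=(n\sigma\tau+\sigma^2\eta)',
\]
and we obtain the trace identity
\begin{equation}\label{eq:trG}
\tr G(s,t)=\sigma(t)\tr N(t)-\sigma(s)\tr N(s).
\end{equation}

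For the upper bound, take $\sigma=\alpha$ and $G(t)=G(0,t)$. Since $Y_t=-\int_0^t\tau\diff W+O(t)$ and $\tau(0)=1$, we have $G(t)=t\Id+o(t)$ as $t\to0$. As $G$ is nondecreasing, it is positive definite on $(0,T]$. By \eqref{eq:trG}, $\tr G=\alpha\tr N$, so $\alpha$ has no zero in $(0,T]$. Now \eqref{eq:G} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:key}
(\log\det G)'\ge\tr(G^{-1}N^2)\ge\frac{(\tr N)^2}{\tr G}=\frac{\tr N}\alpha=\eta+n\frac{\alpha'}\alpha+\frac{n\rho}2.
\end{equation}
The matrix $G/\alpha$ tends to $\Id$ at $0$ and equals $\mathsf G_+$ at $T$. Integrating \eqref{eq:key} yields $\log\det\mathsf G_+\ge\int_0^T\eta+\frac{n\rho T}2$.

For the lower bound, take $\sigma(t)=\alpha(T-t)$, so that $\tau(t)=-\beta_-(T-t)$, and let $G(t)=G(t,T)$. As before, $G$ is positive definite on $[0,T)$ and $G/\sigma\to\Id$ at $T$. Also $G(0)/\sigma(0)=\mathsf G_-$. This time $\tr G=-\sigma\tr N$, so
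\[
-(\log\det G)'\ge\frac{(\tr N)^2}{\tr G}=-\eta-n\frac{\sigma'}\sigma-\frac{n\rho}2.
\]
Integration yields $\log\det\mathsf G_-\ge-\int_0^T\eta-\frac{n\rho T}2$, which completes the proof of \eqref{eq:closed}. Finally, \eqref{eq:traces} is \eqref{eq:trG} with $(s,t)=(0,T)$ for the two choices of $\sigma$.
\end{proof}

\section{Manifolds with sectional curvature bounded below}

\subsection{Inequalities with pointwise Hessians}
Assume the hypotheses of Theorem \ref{thm:sec}. The scalar curvature is constant and $\sec\ge\kappa$, so the curvature tensor is bounded. In this subsection tensors at $X_t$, including $\xi_t$ and $\QQ_t$, are read in the unreflected frame $\Phi_t$. Define random linear maps $\Lambda_t$ on the symmetric matrices by
\[
\Lambda_t'=-\Lambda_t\circ\mathcal K(X_t),\qquad\Lambda_0=\mathrm{id}.
\]
They are bounded on $[0,T]$, and $\mathsf P_th(x)=\E[\Lambda_t(h(X_t))]$ by the Feynman--Kac formula. The positivity in the next lemma is the mechanism behind Hamilton's argument \cite{Ham}, and the last assertion is Kadison's inequality \cite{Kad}.

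\begin{lemma}\label{lem:positive}
The map $\Lambda_t$ fixes $\Id$ and preserves traces and positive semidefiniteness. Moreover, $\Lambda_t(h^2)\succeq\Lambda_t(h)^2$ for every symmetric $h$.
\end{lemma}

\begin{proof}
We have $\mathcal R\Id=\Sx$, so $\mathcal K\Id=0$. Since $\mathcal K$ is self-adjoint, also $\tr\mathcal Kh=0$. This proves the first two claims. The bound $\sec\ge\kappa$ says that $\langle\mathcal R(e^{\otimes2})\theta,\theta\rangle\ge0$ for all $e,\theta$. Hence $\mathcal R$ preserves positivity, and so does $e^{\varepsilon\mathcal R}$ for $\varepsilon>0$. The same is true of $h\mapsto e^{-\varepsilon\Sx/2}he^{-\varepsilon\Sx/2}$. By the Lie product formula, $\Lambda_t$ is a limit of compositions of such maps.

Finally, write $h=\sum_ih_ie_i^{\otimes2}$ in an orthonormal eigenbasis, and let $A=\Lambda_t(h)$. Then
\[
\Lambda_t(h^2)-A^2=\sum_i(h_i\Id-A)\,\Lambda_t(e_i^{\otimes2})\,(h_i\Id-A)\succeq0.\qedhere
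\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sec}]
By \eqref{eq:K}, the Lichnerowicz Laplacian satisfies
\begin{equation}\label{eq:lich}
\tfrac12\Delta_Lh=\tfrac12\Delta h-\mathcal Kh-\kappa\big(nh-(\tr h)\GG\big).
\end{equation}
Since $\nabla\Ric=0$, we have $\nabla^2\Delta=\Delta_L\nabla^2$ on functions. It follows that $\nabla^2P_tf=e^{t\Delta_L/2}\nabla^2f$; compare \cite{Wan}. Indeed, $f$ differs from a constant by an element of $C_0^\infty(\MM)$, and Bochner's formula gives $\|\nabla^2\phi\|_2\le C(\|\Delta\phi\|_2+\|\phi\|_2)$ on the domain of $\Delta$. So $t\mapsto\nabla^2P_tf$ is a $C^1$ curve in $L^2$ solving the heat equation of $\Delta_L$. Such solutions are unique, because $\Delta_L$ is a bounded symmetric perturbation of the essentially self-adjoint operator $\Delta$.

The semigroup $\mathsf P_t$ preserves traceless tensors and acts as $P_t$ on multiples of $\GG$. By \eqref{eq:lich}, it equals $e^{n\kappa t}e^{t\Delta_L/2}$ on the former and $e^{t\Delta_L/2}$ on the latter. Therefore $u(t)\eqdef\mathsf P_t\nabla^2P_{T-t}f(x)$ is given by \eqref{eq:uexplicit}.

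Now redefine $v(t)=\E_f[\Lambda_t(\xi_t^{\otimes2})]$ and $m(t)=-\E_f[\Lambda_t(\QQ_t)]$. As in Proposition \ref{prop:master}, $v-m=u$. Moreover $v(0)=\III_0$ and $v(T)=\mathsf P_T((\nabla f)^{\otimes2}/f)(x)$. Formula \eqref{eq:lehec} remains valid because $\Lambda_t$ preserves traces. Without reflections, \eqref{eq:sde} becomes $\diff\xi_t=\QQ_t\diff\tilde W_t+\frac12(\rho+\Sx)\xi_t\diff t$ for a $\PP_f$-Brownian motion $\tilde W$. Since $\xi$ and $\Lambda$ are bounded and $\E_f\int|\QQ_t|^2\diff t<\infty$, It\^o's formula gives
\begin{equation}\label{eq:mastersec}
v'=\rho v+\E_f\Big[\Lambda_t\big(\QQ_t^2+\mathcal R(\xi_t^{\otimes2})\big)\Big]\succeq\rho v+\E_f\big[\Lambda_t(\QQ_t)^2\big]\succeq\rho v+m^2,
\end{equation}
where we used Lemma \ref{lem:positive}. Lemma \ref{lem:ode} now yields both bounds.

If $\kappa=0$, then $u=\nabla^2P_Tf(x)=\mathsf P_T\nabla^2f(x)$ is constant. Thus $\Psi_{11}=\Id+Tu$, $\Psi_{12}=T\Id$ and $\Psi_{22}=\Id-Tu$, which gives \eqref{eq:flat} and \eqref{eq:flatrev}.
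\end{proof}

\subsection{Matrix inequalities}
We start from the differential inequality for $m$ used in \cite{ES}, and conclude by Sturm comparison as in \cite{BBG}.

\begin{proof}[Proof of Corollary \ref{cor:ham}]
By \eqref{eq:uexplicit}, $u'=n\kappa u-\kappa c\,\Id$. Since $-\kappa v\succeq0$, inequality \eqref{eq:mastersec} gives
\[
m'\succeq m^2+n\kappa m-\kappa v+\kappa c\,\Id\succeq m^2+n\kappa m+\kappa c\,\Id.
\]
For a unit vector $\theta$, the function $\phi=\langle m\theta,\theta\rangle+\frac{n\kappa}2$ therefore satisfies $\phi'\ge\phi^2-\ell$. So $y(t)=\exp(-\int_0^t\phi)$ satisfies $y''\le\ell y$. Let $r\in(0,T]$ be such that $\mathsf s_\ell\ge0$ on $[0,r]$. Multiplying by $\mathsf s_\ell(r-t)$ and integrating over $[0,r]$, we find
\[
0<y(r)\le\mathsf s_\ell'(r)-\phi(0)\mathsf s_\ell(r).
\]
At a first positive zero of $\mathsf s_\ell$, the right-hand side would be $-1$. Hence $\mathsf s_\ell>0$ on $(0,T]$, that is, $\ell>-\pi^2/T^2$. Taking $r=T$ completes the proof, since $m(0)=-\nabla^2\log P_Tf(x)$.
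\end{proof}

\begin{remark}\label{rem:border}
For $\ell=0$ our bound is $\frac1T-\frac{n\kappa}2$, whereas \cite[Theorem 5]{ES} states $\frac1T$. A curvature term is needed. For $n=3$ and $\kappa=-1$, the hyperbolic heat kernel is $p_t(r)=(2\pi t)^{-3/2}\frac r{\sinh r}e^{-t/2-r^2/2t}$. Take $T=2$ and $f$ proportional to $p_{2/5}$. At the pole, $\Delta P_Tf/P_Tf=-\frac94$, so $\ell=0$, but $-\nabla^2\log P_Tf=\frac34\GG$.
\end{remark}

\subsection{A positively curved counterexample}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
On $\R^2$, let $\psi=1+|z|^2$ and $\GG=\psi^{-1/3}|\diff z|^2$. This metric is complete and has curvature $\frac23\psi^{-5/3}$. Since $\Delta\psi=4\psi^{1/3}$, It\^o's formula with localization and Jensen's inequality give $P_T\psi\le(\psi^{2/3}+\frac43T)^{3/2}$.

The function $h=z_1$ is harmonic and $h^2<\psi$, so $h(X_t)$ is a martingale and $P_Th=h$. Since $|\nabla h|^2=\psi^{1/3}$ is not constant, there is a point $x$ at which $\nabla^2h$ has eigenvalues $\pm\gamma$ with $\gamma>0$. Let $\varphi=\sqrt\psi$, so that $\varphi\pm h>0$ and $P_T\varphi(x)=O(T^{3/4})$ as $T\to\infty$.

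Suppose that a constant $C$ as in the statement exists. Then $\nabla^2P_Tf\succeq-\frac CT(P_Tf)\GG$. This linear inequality extends to nonnegative $f\in C_0^\infty$, and then to $f=\varphi\pm h$ by the approximation used in Lemma \ref{lem:mart}. Thus
\[
\nabla^2P_T\varphi(x)\pm\nabla^2h(x)\succeq-o(1)\GG\qquad(T\to\infty).
\]
Evaluate each inequality on the unit eigenvector where $\pm\nabla^2h$ equals $-\gamma$, and add. We get $2\partial_TP_T\varphi(x)=\Delta P_T\varphi(x)\ge2\gamma-o(1)$, contradicting $P_T\varphi(x)=O(T^{3/4})$.

In particular, $\GG+T\nabla^2\log P_Tf(x)$ has a negative eigenvalue for some $T$ and some admissible $f$ which is constant outside a compact set. Consider $f_s=1-s+sf$ for $s\in[0,1]$. As $s$ increases to the first value at which the corresponding matrix is singular, the right-hand side of \eqref{eq:flatrev} tends to $+\infty$, while the entropy stays bounded. So \eqref{eq:flatrev} fails.
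\end{proof}

\subsection{Discussion}
Constant curvature is used twice in \cite{ES}: to close the differential inequality for $v$, and to compute $u$. The reflected frame accomplishes the first step under \eqref{eq:CD} alone. When $V=0$, the estimate \eqref{eq:key} then bypasses the second, since it needs only $\tr u$. Computing all of $u$ from $\nabla^2P_Tf(x)$ is what leads to Hamilton's inequality, and by Proposition \ref{prop:counter} even positive sectional curvature does not suffice for this.

Theorem \ref{thm:main} has nonconstant extremals for every $\rho$, $T$ and $n$, so it is sharp in the class \eqref{eq:CD}. By its equality statement, it is strict for nonconstant $f$ on spheres and hyperbolic spaces of dimension at least two. We do not determine the best possible bounds on those particular spaces.

\end{document}
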